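# Transport nonuniversality in thick-film resistors: the three-dimensional exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** The segregated tunneling model of thick-film resistors reduces to a cubic resistor network whose weak conductances have density $g^{-\alpha}$. Its nonuniversal exponent $t=\nu+1/(1-\alpha)$ has so far come from scaling arguments, field theory and simulation. We prove that for $\alpha$ close to 1 the conductivity equals $(p-p_c)^{1/(1-\alpha)}/\xi$ up to constant factors, where $\xi$ is the correlation length. The upper bound holds for every $\alpha$. If the exponents $\nu$ and $\eta$ exist, the formula for $t$ follows whenever $1/(1-\alpha)\ge(2-\eta)\nu$. The proof builds on recent theorems on critical percolation by Feng and by Guo, Li and Zeng.

---

Thick-film resistors (TFRs) consist of fine conducting oxide grains dispersed among much larger glass particles. Near a critical concentration $x_c$ of the oxide their conductance behaves as

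$$G\propto(x-x_c)^t. \tag{1}$$

Ordinary three-dimensional resistor networks have $t=t_0\simeq2$, whereas the values measured in TFRs extend to 5 and beyond [1,2].

Grimaldi, Maeder, Ryser and Strässler [1], building on ideas of Pike and Balberg [3], traced this to tunneling along the channels between glass particles. The channels are the bonds of a cubic lattice, occupied with probability $p$. Each occupied channel contains $M$ junctions in series, with exponentially distributed gaps. The junction conductances then obey $P(g_i\le u)=u^{1-\alpha}$, where $\mu=1/(1-\alpha)$ is twice the mean gap divided by the tunneling length. The channel conductance $g$ lies between $\min g_i/M$ and $\min g_i$, so

$$0<g\le1,\qquad P(g\le u)\asymp u^{1/\mu}\quad(0<u\le1). \tag{2}$$

Here $\asymp$ means equality up to constant factors. To pass from Eq. (2) to the exponent, Ref. [1] invokes the prediction [4,5]

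$$t=\max(t_0,\ \nu+\mu). \tag{3}$$

To our knowledge, this last step has not been proved in three dimensions for any $\alpha$. In this paper we supply it for strong disorder.

Let $G_N$ be the conductance between opposite faces of $[0,N]^3$, and let $\sigma=\lim EG_N/N$. Our bounds hold for both the upper and the lower limit. Let $1/\xi(\varepsilon)$ be the exponential decay rate in $n$ of the probability, at $p_c-\varepsilon$, that the origin is connected to distance $n$. Let $\pi(n)$ be this probability at $p_c$, and put $\chi(n)=n^3\pi(n)^2$.

**Theorem.** *Assume Eq. (2). There is $\delta_*>0$ such that, for all small $\varepsilon=p-p_c>0$,*

$$\frac{c\,\varepsilon^\mu}{\xi(\varepsilon)S(\varepsilon)}\le\sigma\le\frac{C\,\varepsilon^\mu}{\xi(\varepsilon)}, \tag{4}$$

*where*

$$S(\varepsilon)=\sum_{k\ge0:\ 2^k\varepsilon\le\delta_*}2^{-k\mu}\,\frac{\chi(\xi(\varepsilon))}{\chi(\xi(2^k\varepsilon))}. \tag{5}$$

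*Moreover, there is $\alpha_0<1$ such that*

$$\sigma\asymp\varepsilon^{1/(1-\alpha)}/\xi(\varepsilon)\qquad\text{for }\alpha>\alpha_0. \tag{6}$$

The theorem does not assume that critical exponents exist. If $\xi=\varepsilon^{-\nu+o(1)}$ and $\chi(n)=n^{2-\eta+o(1)}$, then every limit point $t$ of $\log\sigma/\log\varepsilon$ satisfies

$$\nu+\mu\le t\le\nu+\max\{\mu,\ (2-\eta)\nu\}. \tag{7}$$

Before the proof we fix notation and state the results we use. Give the bonds independent uniform labels $V_e\in[0,1]$. The configuration $\omega_s=\{e:V_e\le s\}$ has law $P_s$. By Eq. (2) we may realize the conductances so that $g_e\asymp(p-V_e)^\mu$ on $\omega_p$.

Distances are in the maximum norm, $B(x,n)$ is a box, and $B(n)=B(0,n)$. A path has *size* $r$ if its diameter is at least $r$. A *fixed* path is deterministic and need not be open. *Frozen* bonds have prescribed states. We set $W_s(r,R)=P_s(B(r)\leftrightarrow\partial B(R))$ and drop the index $s$ at $p_c$. We ignore integer parts, absorb bounded scales into constants, and give degenerate annuli probability 1. For the Harris and BK inequalities, Russo's formula and standard block arguments, see Ref. [6].

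The first input is Theorem 1.1 of Guo, Li and Zeng [7]. There are $0<\kappa\le a<1$ and $K_0$ such that, at $p_c$ on $\mathbb Z^3$, for $r\le R$ and $|x|=r$,

$$c\Big(\frac rR\Big)^a\le\frac{\pi(R)}{\pi(r)}\asymp W(r,R)\le C\Big(\frac rR\Big)^\kappa,\qquad P(0\leftrightarrow x\text{ in }B(K_0r))\asymp\pi(r)^2. \tag{8}$$

The second is Feng's inequality [8], which grew out of the work of Kozma and Nitzan [9], in the form of Lemma 2.1 of Ref. [7]. Consider independent bonds with arbitrary probabilities on a finite graph, and a vertex $o\notin A$. On $\{o\leftrightarrow A\}$ one can select, with extra randomness, a connected set $\Gamma$ joining $o$ to $A$ such that for every set $T$

$$P(o\nleftrightarrow T\mid\Gamma=\gamma)\le P(\gamma\nleftrightarrow T)^{1/3}. \tag{9}$$

By contraction, $o$ may also be a set. With $\gamma$ ranging over fixed paths from $o$ to $A$, it follows that

$$P(o\leftrightarrow A,\ o\nleftrightarrow T)\le\max_\gamma P(\gamma\nleftrightarrow T)^{1/3},\qquad P(o\leftrightarrow T)\ge\tfrac13P(o\leftrightarrow A)\min_\gamma P(\gamma\leftrightarrow T). \tag{10}$$

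Using the last bound twice gives

$$P(o\leftrightarrow o')\ge\tfrac19P(o\leftrightarrow A)\,P(o'\leftrightarrow A')\min_{\gamma,\gamma'}P(\gamma\leftrightarrow\gamma'). \tag{11}$$

The third is the two-function OSSS inequality [10]. Suppose that an algorithm determines an event $A$ of independent variables, and reads each variable with probability at most $\theta$. Then for every function $h$ with values in $[0,1]$,

$$\mathrm{Cov}(1_A,h)\le\theta\sum_jE|h-h^{(j)}|, \tag{12}$$

where $h^{(j)}$ is $h$ with variable $j$ resampled.

The *two-arm event* at a bond $e$ to distance $n$ says that, in $B(e,n)$ with $e$ removed, the ends of $e$ are joined to the boundary but not to each other. Call its probability $\pi_2^s(n)$, and put $\lambda(n)=n^3\pi_2(n)$. Let $\pi_2(r,R)$ be the critical probability that two distinct clusters of the annulus $B(R)\setminus B(r)$ cross it. For sets $X,Y$, the event $\mathrm{Piv}(x,r)$ says that both are connected to $B(x,r)$, but not to each other without using bonds of that box.

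The proof has eight steps. Steps (i)–(iv) estimate pivotal bonds. Steps (v) and (vi) show that one length governs both sides of $p_c$. Steps (vii) and (viii) construct a trial potential and a trial current.

**(i)** Call $s$ *regular up to scale $n$* if, with fixed constants, for $r\le R\le n$ and $|x|=r$,

$$W_s(r,R)\le C(r/R)^\kappa,\qquad P_s\big(0\leftrightarrow x\text{ in }B((K_0+1)r)\big)\ge c\,\pi(r)^2. \tag{13}$$

By Eq. (8), $p_c$ is regular at all scales. Regularity has two consequences for each $\rho>0$.

*Blocking: with probability at least $c(\rho)$, a box of radius $n$ contains no open path of size $\rho n$.* To see this, cover the box by much smaller boxes and use Harris' inequality.

*Joining: two fixed paths of size $\rho n$, linked by a curve of length $O(n)$, are connected inside the $\rho n$-neighbourhood of the curve with probability at least $c(\rho)$.*

By monotonicity we may take $s\le p_c$. Consider first two paths of size $r$ within distance $4r$ of each other. Take subpaths of diameter $r/10$ at distance between $r/10$ and $6r$. Mark on them the first visits $x_i$ and $y_j$ to successive distances from their starting points, so that $|x_i-x_k|\ge|i-k|$, and likewise for the $y_j$. Let $Q$ count the pairs $(x_i,y_j)$ connected within distance $Cr$. Then $EQ\ge cr^2\pi(r)^2$.

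Two points at distance $u$ both have arms of length $cr$ with probability at most $\pi(u/3)^2W(2u,cr)\le C\pi(u)\pi(r)$. Since $a<1$,

$$EQ^2\le C\Big(r\pi(r)\sum_{u\le r}\pi(u)\Big)^2\le Cr^4\pi(r)^4 .$$

Hence $P(Q>0)\ge c$. For the general statement, place straight segments of length $r\ll\rho n$ along the curve. Apply Eq. (10) with $A$ and $T$ consecutive segments. Each segment costs a constant factor.

For $s\ge p_c$, joining holds at every scale. Using disjoint annuli, two fixed paths crossing $B(R)\setminus B(r)$ then satisfy

$$P_s(\gamma\nleftrightarrow\gamma'\text{ in the annulus})\le C(r/R)^c. \tag{14}$$

**(ii)** We next need a three-dimensional substitute for Kesten's separation of arms [11]. Let $e=u_1u_2$ be a bond at the origin, regarded as closed. Let $X,Y$ lie outside $B(40n)$ in a finite domain. Freeze the bonds inside $B(n)$ and outside $B(40n)$.

*Suppose that $s$ is regular up to $40n$, and that the two-arm event to distance $4n$ and $\mathrm{Piv}(0,10n)$ each have probability at least $\zeta$. Then, for $n\ge n_0(\zeta)$, the bond $e$ is pivotal for $X\leftrightarrow Y$ with probability at least $c(\zeta)$.*

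On the two-arm event let $\mathcal C_i$ be the cluster of $u_i$ in $B(4n)$. Choose, as a function of $\mathcal C_i$, a point $x_i\in\partial B(2n)$ connected to $u_i$ within $B(2n)$.

Given $\mathcal C_1$, the unexplored bonds are independent, so $\mathcal C_2$ meets $B(x_1,\rho n)$ with probability at most $W_s(\rho n,n/2)$. The same holds with the indices exchanged. Given both clusters, a third one joins $B(x_1,4b)$ to $\partial B(x_1,\rho n/2)$ with probability at most $W_s(4b,\rho n/2)$. Choose $\rho$, and then $b/n\ll\rho$, so that these three exceptions have total probability below $\zeta/2$.

A union bound over positions now gives deterministic $y_1,y_2\in\partial B(2n)$, at distance at least $\rho n/2$, such that with probability at least $c(\zeta)$

$$u_i\leftrightarrow B(y_i,b)\text{ in }B(2n)\ \ (i=1,2),\qquad\{u_1\}\cup B(y_1,3b)\nleftrightarrow\{u_2\}\cup B(y_2,3b)\text{ in }B(4n). \tag{15}$$

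The same argument for the clusters of $X$ and $Y$ gives $y_1',y_2'\in\partial B(20n)$ and an independent event of the same form. Its connections use bonds outside $B(20n)$, and its separation holds outside $B(10n)$.

Condition on all bonds outside the shell $B(20n)\setminus B(2n)$. This determines the four connections, while the two separations are decreasing events. By blocking and Harris' inequality, we can require in addition that the shell contain no open path of size $b/10$. This costs a factor $c(\zeta)$.

Link $y_i$ to $y_i'$ by two curves in the shell, of length $O(n)$ and at mutual distance at least $c\rho n$. Take them radial for a length $n$ at each end, and otherwise at distance at least $n$ from the boundary of the shell. Let $U_i$ be the union of $B(y_i,3b)$, $B(y_i',3b)$ and the $b/10$-neighbourhood of curve $i$. Let $\mathcal E$ be the event that $\{u_1\}\cup X\cup U_1$ and $\{u_2\}\cup Y\cup U_2$ are not connected by bonds outside $U_1\cup U_2$.

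On the event just constructed, a path violating $\mathcal E$ could penetrate only a distance $b/10$ into the shell. It would therefore violate one of the two separations. Thus $\mathcal E$ and the four connections occur together with probability at least $c(\zeta)$.

Now condition instead on the bonds outside $U_1\cup U_2$. On $\mathcal E$ the two regions act independently, and $X\nleftrightarrow Y$ whatever happens in them. By Eq. (11) and joining, the conditional probability of $u_1\leftrightarrow X$ is at least

$$c(\zeta)\,P\big(u_1\leftrightarrow B(y_1,b),\ X\leftrightarrow B(y_1',b)\big)^2 .$$

The same holds for $u_2\leftrightarrow Y$. Multiplying the two bounds and averaging by Cauchy–Schwarz proves the claim.

**(iii)** We can now convert pivotal boxes into pivotal bonds. Let $s$ be regular up to $C_0n$, with $C_0$ a large constant. Assume $\pi_2^s(4n)\ge\zeta\pi_2^s(n)$ and $n\ge n_0(\zeta)$. Let $D$ be a set whose $w$-neighbourhood $D^w$ lies in the domain, has no frozen bonds, and misses $X\cup Y$. Then

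$$\sum_{e\subset D^{w/2}}P_s(e\text{ pivotal})\ge c(\zeta)\,\pi_2^s(n)\Big[\sum_{x\in D}P_s(\mathrm{Piv}(x,40n))-C|D^w|e^{-cw/n}\Big]. \tag{16}$$

To prove this, condition outside $B(x,80n)$ and block the annulus between radii $40n$ and $80n$. By Harris' inequality, with probability at least $cP_s(\mathrm{Piv}(x,40n))$ both sets reach $B(x,80n)$ and $X\nleftrightarrow Y$.

Next comes a *contact argument*, in the spirit of Cerf [12]. Condition on the cluster $\mathcal C_Y$ of $Y$, and let $T$ be the set of its outside neighbours in $B(x,C_0n/2)$. By joining, any fixed path from $X$ to $B(x,80n)$ is connected to the fixed set $\mathcal C_Y$ within that box with probability at least $c$. Stopped one step early, this connection reaches $T$ and avoids $\mathcal C_Y$. Apply Eq. (10) in the complement of $\mathcal C_Y$. At constant cost, the clusters of $X$ and $Y$ then touch across a closed bond. Every $x'$ within $n/2$ of this bond satisfies $\mathrm{Piv}(x',10n)$, so

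$$P_s(\mathrm{Piv}(x,40n))\le Cn^{-3}\sum_{x'\in B(x,C_0n)}P_s(\mathrm{Piv}(x',10n)). \tag{17}$$

For $j\le J=\lfloor w/(4C_0n)\rfloor$ put $D_j=D^{jC_0n}$ and $a_j=\sum_{x\in D_j}P_s(\mathrm{Piv}(x,40n))$. If $a_{j+1}>2a_j$ for all $j<J$, then $a_0\le2^{-J}|D^w|$ and Eq. (16) is trivial. Otherwise fix $j$ with $a_{j+1}\le2a_j$. By Eq. (17),

$$\sum_{x\in D_{j+1}}P_s(\mathrm{Piv}(x,10n))\ge c_1a_j .$$

Call the configuration outside $B(x,40n)$ good if it gives $\mathrm{Piv}(x,10n)$ conditional probability at least $c_1/4$. The other configurations contribute at most $c_1a_{j+1}/4\le c_1a_j/2$ to the sum. So the probabilities of good exteriors add up to at least $c_1a_0/2$.

Similarly, with probability at least $\zeta\pi_2^s(n)/2$, the configuration in $B(x,n)$ gives the two-arm event to distance $4n$ conditional probability at least $\zeta/2$. Interior and exterior are independent, and step (ii) yields Eq. (16).

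**(iv)** To count pivotal boxes for $s\le p_c$, put

$$A_v=\{B(R+v)\leftrightarrow\partial B(5R-v)\},\qquad f_v=P_s(A_v).$$

Let $\langle\cdot\rangle$ denote the average over $v\in[0,R/2]$, and let $F(s)=\langle f_v\rangle$. Take $w=\rho R$ with $\rho\le1/2$. Blocking at $p_c$ gives $1-f_v\ge c$.

Group the bonds into cubes of side $n$. Let $h$ be the conditional probability of $A_v$ given the cubes that meet the annulus of $A_{v+w}$. These cubes determine $A_{v+w}\supset A_v$, so $E(1_{A_v}-h)^2\le f_{v+w}-f_v$. Hence

$$\mathrm{Cov}(1_{A_v},h)=\mathrm{Var}\,h\ge cf_v-(f_{v+w}-f_v),\qquad\langle\mathrm{Var}\,h\rangle\ge cF-2\rho .$$

As in Ref. [13], determine $A_v$ by exploring the clusters of $\partial B(u)$, with $u$ uniform in $[2R,4R]$. By Eq. (8), each cube is read with probability at most $C(n/R)^\kappa$. Resampling a cube changes $A_v$ only if $\mathrm{Piv}(x,40n)$ holds for all $x$ in it. Under the hypotheses of step (iii) and for $R\ge C(\rho)n$, Eqs. (12) and (16) therefore give

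$$\Big\langle\sum_eP_s(e\text{ pivotal for }A_v)\Big\rangle\ge c\,n^3\pi_2^s(n)\big[(R/n)^\kappa(cF(s)-2\rho)-1\big]. \tag{18}$$

Only bonds at distance at least $\rho R/4$ from both spheres are counted on the left.

At $p_c$ we have $F\ge c$. Fix $\rho$ small. The left side of Eq. (18) is at most $C\lambda(\rho R/5)$. It is also at least $c$, by the Efron–Stein inequality for $h$ with single bonds as variables. Thus $\lambda\ge c$. Consequently, infinitely many $n=4^k$ are *doubling*, meaning that $\pi_2(4n)\ge4^{-4}\pi_2(n)$. For large doubling $n$, Eq. (18) and the monotonicity of $\pi_2$ give

$$c(R/n)^\kappa\le\lambda(R)/\lambda(n)\le(R/n)^3\qquad(R\ge n). \tag{19}$$

For arbitrary large $n$, let $n'\le n$ be the last doubling scale. The failure of doubling after $n'$ gives $\lambda(n)\le C(n'/n)\lambda(n')$. Comparison with Eq. (19) shows that $n/n'$ is bounded. Hence Eq. (19) holds for all $n$, and step (iii) applies at $p_c$ at all large scales.

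We also obtain

$$\pi_2(r,R)\le C\,\pi_2(R)/\pi_2(r). \tag{20}$$

Indeed, freeze the shell $B(R)\setminus B(R/2)$. The number of its crossing clusters has bounded second moment, by blocking and BK. Suppose that two distinct clusters cross $B(x,2R)\setminus B(x,r)$, with $x\in D=B(R/8)$. Then $\mathrm{Piv}(x,r)$ holds in $B(R)$ for some pair $X,Y$ of shell clusters.

Sum Eq. (16) over these pairs, with $40n=r$ and $w=R/4$, and average over the shell. Each pivotal bond has two arms to distance $R/8$, an event independent of the shell. Therefore

$$C\pi_2(R/8)\ge\pi_2(r)\big[\pi_2(r,2R)-Ce^{-cR/r}\big].$$

Together with Eq. (19), this proves Eq. (20).

**(v)** We now leave the critical point. For a small constant $c_0$, let $\ell=\ell(\delta)$ be the largest $n$ such that $\delta\lambda(j)\le c_0$ for all $j\le n$. By Eq. (19),

$$\delta\lambda(\ell)\asymp1,\qquad c\,2^{k/3}\le\ell(\delta)/\ell(2^k\delta)\le C\,2^{k/\kappa}. \tag{21}$$

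Write $\omega_\pm=\omega_{p_c\pm\delta}$. Bonds in $\omega_+\setminus\omega_-$ are *weak*, and configurations between $\omega_-$ and $\omega_+$ are *intermediate*. Let $\pi_2^*(r)$ be the probability that some intermediate configuration has the two-arm event at $e$ to distance $r$. A weak bond with this property is *$r$-essential*. This event has probability $2\delta\pi_2^*(r)$ and depends only on the labels in $B(e,r)$.

*For $|s-p_c|\le\delta$ and $r\le R\le\ell$, we have*

$$\pi_2^*(R)\le C\pi_2(R),\qquad\pi_2^s(R/2)\ge\tfrac12\pi_2(R),\qquad W_s(r,R)\le CW(r,R), \tag{22}$$

*and $s$ is regular up to $\ell$.*

We adapt the planar switching argument of Garban, Pete and Schramm [14]. Start from an intermediate configuration with two arms from $e$ to distance $R$. Switch the bonds of $B(e,R/2)$ to their states in $\omega_{p_c}$, one at a time, from the outside inward.

If the event survives, $\omega_{p_c}$ has two arms to distance $R/2$. Otherwise a weak bond $e'$, at some distance $u$, destroys it by cutting an arm or by merging the two. In either case $e'$ is $u/3$-essential. Also, $e$ has intermediate arms to distance $u/3$, and $\omega_{p_c}$ has two distinct crossings between radii $2u$ and $R/2$. These three events involve disjoint bonds, so

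$$\pi_2^*(R)\le\pi_2(R/2)+C\delta\sum_{u\le R/2}u^2\pi_2^*(u/3)^2\,\pi_2(2u,R/2).$$

Suppose $\pi_2^*\le C_1\pi_2$ below $R$. By Eqs. (19) and (20), the last term is at most $CC_1^2\delta\lambda(R)\pi_2(R)$. Taking $C_1$ large and then $c_0$ small closes the induction.

For the second bound, switch from $\omega_{p_c}$ to $\omega_s$, from the inside outward. The same sum bounds the probability that the event is destroyed.

For the third, switch the bonds between radii $2r$ and $R/2$ from $\omega_s$ to $\omega_{p_c}$, from the outside inward. This gives

$$W_s(r,R)\le W(2r,R/2)+C\delta\sum_{2r\le u\le R/2}u^2\pi_2^*(u/4)\,W_s(r,u/2)\,W(2u,R/2).$$

Induction closes in the same way, now using Eq. (8).

The remaining assertion, and both conductivity bounds, rest on a deterministic observation.

*Rerouting: let $\gamma$ be a path in $\omega_+$, with a radius $r_e$ assigned to each bond. There is a self-avoiding path $\gamma'$ with the same ends, made of bonds of $\gamma$ and of $\omega_-$-bonds in $\bigcup_{e\in\gamma}B(e,r_e)$, with the following property. Each weak bond $e$ of $\gamma'$ is $r_e$-essential, unless $B(e,r_e)$ contains an end of the path.*

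Choose $\gamma'$ among the allowed paths with the fewest weak bonds. In the intermediate configuration $\omega_-\cup\gamma'$, the path supplies two arms from $e$. If these were connected in $B(e,r_e)$ without $e$, we could bypass $e$ and use fewer weak bonds. This proves the observation.

Now let $x,y$ at distance $r\le\ell$ be connected by a path of $\omega_{p_c}$ in $B(x,K_0r)$. Reroute it with $r_e=\min\{r,\mathrm{dist}(e,\{x,y\})/3\}$. Either the new path lies in $\omega_-$, or some bond $e$ of the original path is $r_e$-essential.

Suppose $e$ is at distance $u\le r/10$ from $x$. There are then critical arms from $x$ to distance $u/2$, from distance $2u$ to $r/3$, and from $y$ to distance $r/3$. They are independent of $B(e,r_e)$ and cost $C\pi(r)^2$ by Eq. (8). Bonds near $y$ are treated in the same way. For the other bonds, arms of length $r/20$ at $x$ and $y$ give the same cost. The total loss is at most

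$$C\pi(r)^2\sum_e\delta\pi_2(r_e)\le Cc_0\,\pi(r)^2 .$$

For small $c_0$ this establishes Eq. (13).

**(vi)** We show next that beyond $\ell$ the network is off-critical on both sides. Take $\delta$ small and $n=\ell/C_0$. By step (v), step (iii) applies for all $|s-p_c|\le\delta$, and $n^3\pi_2^s(n)\ge c/\delta$.

Below $p_c$, Russo's formula bounds $F'(s)$ from below by the right side of Eq. (18). If $F(p_c-\delta)\ge C\rho$, integration over $[p_c-\delta,p_c]$ gives $1\ge c[\rho(R/n)^\kappa-1]$. This is false when $R/n$ is large. So $W_{p_c-\delta}(R,5R)$ is as small as we wish when $R$ is a large fixed multiple of $\ell$. The standard block argument gives

$$W_{p_c-\delta}(2\ell,u)\le Ce^{-cu/\ell}. \tag{23}$$

Conversely, the chain of segments in step (i) crosses a distance $u$ with probability at least $e^{-Cu/\ell}$. Therefore

$$\xi(\delta)\asymp\ell(\delta). \tag{24}$$

Above $p_c$ we prove the following.

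*Given $K$ and $\zeta$, there is $K'$ such that for $r\ge K'\ell$, any two fixed paths of size $r$ in $B(Kr)$ satisfy*

$$P_{p_c+\delta}(\gamma\leftrightarrow\gamma'\text{ in }B(2Kr))\ge1-\zeta. \tag{25}$$

It suffices to prove the same, for every $K$, for boxes $X=B(x,R)$ and $Y=B(y,R)$ in $U=B(2KR)$, where $x,y\in B(KR)$ and $|x-y|\ge5R$. Indeed, take $x$ and $y$ on the two paths at distance at least $r/2$, and let $R$ be a small multiple of $r$. By Eqs. (10) and (14), replacing first $X$ and then $Y$ by the corresponding path loses at most $C(R/r)^c$.

Let $f(s)=P_s(X\leftrightarrow Y\text{ in }U)$ for $s\in[p_c,p_c+\delta]$. Put $w=\rho R$, and let $D$ be the set of points of $U$ at distance at least $w$ from $X\cup Y\cup\partial U$. Each box offers order $1/\rho$ independent attempts to connect to distance $4w$ from itself. For small $\rho$, both boxes succeed except with probability $\zeta/2$.

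Condition on a cluster $\mathcal C_Y$ that succeeds and misses $X$. Let $T$ be the set of its outside neighbours in $D$. Every fixed path from $X$ to distance $4w$ can be joined to $\mathcal C_Y$ inside $D$. The contact argument thus gives

$$P_s(X\nleftrightarrow Y,\ X\leftrightarrow T)\ge c(K,\rho)\,(1-f-\zeta/2).$$

Now apply Eq. (9) in the complement of $\mathcal C_Y$, with $A=T$. Given $\Gamma$, ending at $z\in T$, both $\Gamma$ and $\mathcal C_Y$ cross all annuli around $z$ with radii between $10n$ and $w/2$. There are order $\log(w/n)$ well-separated such annuli. In each of them, $X$ reaches a neighbour of $\mathcal C_Y$ with conditional probability at least $c$. Each contact produces $\mathrm{Piv}(x',40n)$ for $n^3$ new points $x'$.

Apply Eq. (16) to $D^{2w/3}$, with $w/4$ in place of $w$. For large $R/n$, Russo's formula gives

$$f'(s)\ge\frac c\delta\big[c(K,\rho)\log(w/n)\,(1-f-\zeta/2)-1\big].$$

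If $f(p_c+\delta)<1-\zeta$, integration gives a contradiction for large $R/n$. This proves Eq. (25).

We turn Eq. (25) into a supply of open paths in $\omega_+$. Fix a small $\zeta$, and take $R=Kr$ and $r=K'\ell$. Add points of $B(r)$ one at a time to a set $Z$, until $P(Z\nleftrightarrow\partial B(2r))\le\zeta$. This is possible by Eq. (25). By Harris' inequality, the last point reduces this probability by a factor of at most 64. Hence, by BK, more than $m$ clusters of $B(2r)$ join $Z$ to its boundary with probability at most $(1-\zeta/64)^m$. Choose $m=m(\zeta)$ to make this less than $\zeta$.

Given the bonds in $B(u)$, two specified clusters both reach $\partial B(4u)$ without merging with probability at most $1-c$. Indeed, either one of them reaches it with probability below $1/2$, or Eq. (11) and joining apply. Iterating, more than one cluster of $B(R)$ joins $Z$ to $\partial B(R)$ with probability at most $\zeta+Cm^2K^{-c}$. Fix $K$ so that this is at most $2\zeta$.

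Place translates $Z_z$ of $Z$ at the sites $z\in3R\,\mathbb Z^3$. Choose $K'$ so that Eq. (25) holds with ratio $5K$ and error $\zeta^3$. Two applications of Eq. (10) show that neighbouring translates fail to be connected in $B(z,10R)$ with probability at most $\zeta+(2\zeta)^{1/3}$.

Call a coarse bond good if this connection occurs and the uniqueness just described holds at both ends. By uniqueness, every path of good bonds is followed, within distance $CR$, by a path of $\omega_+$. The good bonds have a range of dependence independent of $K$. For small $\zeta$ they dominate highly supercritical independent percolation [15], which has a number of disjoint crossings proportional to the cross-section [6]. We conclude:

*With probability tending to one as $N\to\infty$, $\omega_+$ contains $c(N/\ell)^2$ paths that cross $[-N,2N]\times[N/4,3N/4]^2$ lengthwise, up to errors $O(\ell)$. Each box of radius $\ell$ meets at most $C$ of them.*

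**(vii)** For the upper bound in Eq. (4), take $\delta=\varepsilon$. Let $H$ be $\omega_p$ with all $\ell$-essential bonds removed. By rerouting, an $H$-path from $x$ to distance $u$ forces an $\omega_-$-crossing from $B(x,2\ell)$ to $\partial B(x,u-2\ell)$. By Eq. (23), the diameters of $H$-clusters have exponential tails on the scale $\ell$. This remains true given that a bond at $x$ is essential, because the crossing uses other labels.

Let $\phi(x)$ be the smallest first coordinate in the $H$-cluster of $x$. Use the trial potential $2\phi/N-1/2$, truncated to $[0,1]$. It has the correct boundary values except with exponentially small probability, and $G_N\le CN^2$ always.

Only essential bonds dissipate energy. They have conductance at most $C\varepsilon^\mu$ and density at most $C\varepsilon\pi_2(\ell)\le C\ell^{-3}$. The mean square jump of $\phi$ across such a bond is at most $C\ell^2$. Dirichlet's principle gives

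$$EG_N\le CN^{-2}\cdot N^3\ell^{-3}\cdot\varepsilon^\mu\ell^2+o(1)=CN\varepsilon^\mu/\ell+o(1).$$

**(viii)** For the lower bound it is convenient to take $p=p_c+2\varepsilon$. By Eq. (21), this affects only constants. Put $\delta_k=2^k\varepsilon\le\delta_*$ and $\ell_k=\ell(\delta_k)$.

Start with the paths of $\omega_{p_c+\varepsilon}$ found in step (vi). Reroute each one successively for $k=0,1,\dots$, using $\delta=\delta_k$ and the constant radius $\ell_k$. The total displacement is at most $\sum_k\ell_k\le C\ell_0$. Hence each bond is still used by a bounded number of paths.

Stage $k$ and all later stages add only bonds with $V_e\le p_c-\delta_k$. Consider a bond of a final path inside $[0,N]^3$, and let $k$ be the first index with $V_e>p_c-\delta_k$. This bond is $\ell_k$-essential for $\delta_k$, and its resistance is at most $C\delta_k^{-\mu}$. It also has two disjoint arms in $\omega_{p_c+\varepsilon}$ from $B(e,\ell_k)$ to distance $\ell_0$. By independence, BK and Eqs. (8), (21) and (22), these properties have probability at most

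$$C\,\delta_k\pi_2(\ell_k)\,W(\ell_k,\ell_0)^2\le C\,\ell_0^{-3}\,\chi(\ell_0)/\chi(\ell_k).$$

Bonds with no such $k$ have bounded resistance and two disjoint arms, which occur with probability at most $C\pi(\ell_0)^2$. Their contribution is absorbed in the last value of $k$.

Sum over bonds and use Eq. (24) and Markov's inequality. With probability at least $1/2$, the total resistance of all bonds with these properties is at most $CN^3\ell_0^{-3}\varepsilon^{-\mu}S$. From each path extract a crossing of $[0,N]^3$, and divide a unit current equally among the $c(N/\ell_0)^2$ crossings. Thomson's principle gives, with probability at least $1/2-o(1)$,

$$G_N\ge\frac{c\,(N/\ell_0)^4}{N^3\ell_0^{-3}\varepsilon^{-\mu}S}=\frac{cN\varepsilon^\mu}{\ell_0S}.$$

This completes the proof of Eq. (4). Finally, by Eqs. (21) and (24), the $k$th term of $S$ is at most $C2^{-k(\mu-3/\kappa)}$. So Eq. (6) holds with $\alpha_0=1-\kappa/3$. ∎

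To see what this means for TFRs, insert the published numerical estimates $\nu\simeq0.88$ and $2-\eta\simeq2.05$ [16], together with $t_0\simeq2$. The first inequality in Eq. (7) gives $t>t_0$ for all $\alpha\gtrsim0.11$, which is the whole range predicted in Ref. [1]. The equality $t=\nu+\mu$ holds for $\alpha\gtrsim0.44$, that is, for $t\gtrsim2.7$. In the example of Ref. [1], with 1 μm channels, 10 nm grains and a tunneling length of 1 nm, one has $\mu=1000/M-10$. Transport is then nonuniversal for $M\le89$, and the exponent is determined exactly for $M\le84$.

We finally compare with earlier treatments. Kogut and Straley [4] found nonuniversality by mean-field arguments. Equation (3) and related bounds were then obtained from the nodes-links-blobs picture and from hierarchical lattices [5,17]. Stenull and Janssen [18] derived it to all orders of the expansion about six dimensions, and it was tested numerically for the segregated model in Ref. [19]. Our essential bonds are a precise version of the weak links of that picture, whose scaling is here derived rather than assumed. Earlier rigorous results include exponent inequalities [20] and, for equal conductances in high dimensions, the value $t_0=3$ [21].

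The result has four limits.

- Equality in Eq. (3) is not proved for $\mu<(2-\eta)\nu$.
- The existence of $\nu$ and $\eta$ remains open. Without it we have Eqs. (4) and (6), but no numerical value of $\alpha_0$.
- References [7] and [8] are recent preprints. The proof of Eq. (8) in Ref. [7] quotes an annulus estimate from a companion paper listed there as in preparation, and our theorem inherits that dependence.
- Equation (2) treats the gap distribution as unbounded, as in Ref. [1]. A strict cutoff restores $t_0$ sufficiently close to $p_c$; compare Ref. [22].

In conclusion, for strong tunneling disorder the conductivity of the three-dimensional network is $(p-p_c)^{1/(1-\alpha)}/\xi$ up to constants. A correlation volume contains on average a bounded number of weak bonds that the current cannot bypass, and these bonds set the resistance.

---

[1] C. Grimaldi, T. Maeder, P. Ryser and S. Strässler, Appl. Phys. Lett. **83**, 189 (2003); cond-mat/0307141.

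[2] S. Vionnet-Menot *et al.*, Phys. Rev. B **71**, 064201 (2005).

[3] G. E. Pike, in *Electrical Transport and Optical Properties of Inhomogeneous Media* (AIP, 1978); I. Balberg, Phys. Rev. Lett. **59**, 1305 (1987).

[4] P. M. Kogut and J. P. Straley, J. Phys. C **12**, 2151 (1979).

[5] J. P. Straley, J. Phys. C **15**, 2343 (1982); J. Machta, R. A. Guyer and S. M. Moore, Phys. Rev. B **33**, 4818 (1986).

[6] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).

[7] H. Guo, X. Li and Y. Zeng, *Quasi-multiplicativity and scaling relations in three-dimensional critical percolation*, arXiv:2612.50439.

[8] Y. Feng, *Polynomial decay of the one-arm probability for critical percolation in dimensions three and higher*, arXiv:2612.24674.

[9] G. Kozma and S. Nitzan, arXiv:2401.12397.

[10] R. O'Donnell, M. Saks, O. Schramm and R. Servedio, Proc. 46th FOCS, 31 (2005).

[11] H. Kesten, Commun. Math. Phys. **109**, 109 (1987).

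[12] R. Cerf, Ann. Probab. **43**, 2458 (2015).

[13] H. Duminil-Copin, A. Raoufi and V. Tassion, Ann. Math. **189**, 75 (2019).

[14] C. Garban, G. Pete and O. Schramm, J. Eur. Math. Soc. **20**, 1195 (2018).

[15] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. **25**, 71 (1997).

[16] J. Wang, Z. Zhou, W. Zhang, T. M. Garoni and Y. Deng, Phys. Rev. E **87**, 052107 (2013).

[17] B. I. Halperin, S. Feng and P. N. Sen, Phys. Rev. Lett. **54**, 2391 (1985).

[18] O. Stenull and H. K. Janssen, Phys. Rev. E **64**, 056105 (2001).

[19] C. Grimaldi, T. Maeder, P. Ryser and S. Strässler, Phys. Rev. B **68**, 024207 (2003).

[20] J. T. Chayes and L. Chayes, Commun. Math. Phys. **105**, 133 (1986).

[21] C. Gu, T. Hutchcroft and X. Li, arXiv:2611.30115.

[22] C. Grimaldi and I. Balberg, Phys. Rev. Lett. **96**, 066602 (2006).
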